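\documentclass[11pt,a4paper]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,mathrsfs}
\newcommand{\eps}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Cplx}{\mathbb{C}}
\newcommand{\Lip}{\operatorname{Lip}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]

\begin{document}

\begin{center}
{\bf\LARGE Exact zero radiation for travelling waves in\\[6pt] diatomic Fermi--Pasta--Ulam--Tsingou chains}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{0.3cm}

\noindent\textbf{Abstract.}
We study travelling waves in a Fermi--Pasta--Ulam--Tsingou chain whose masses, or whose springs, alternate. The speed is slightly supersonic, so that exactly one linear wave travels with the pulse. Because of this resonance, the known constructions allow for a periodic ripple at infinity, and the existence of true solitary waves has remained open. We prove that for every mass ratio and every $\mathscr{C}^3$ interaction with positive stiffness and a non zero cubic term, exponentially localized waves exist for a sequence of speeds tending to the speed of sound. They have one or two humps. The size of the ripple is never computed: a conservation law and a reflection symmetry reduce its cancellation to a condition on one phase. The same argument gives radiationless kinks in the discrete sine-Gordon equation and solitary waves of the second mode for the stratified Euler equations.\\

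\noindent\textbf{Key words.} Diatomic lattices, embedded solitons, zero radiation, moving kinks, internal waves.

\section{Introduction}

A localized wave which moves at the phase speed of some linear wave is expected to radiate. The exceptions, called embedded solitons \cite{YMK}, are nonlinear counterparts of the trapped modes associated with eigenvalues embedded in a continuous spectrum. We look for them in the Fermi--Pasta--Ulam--Tsingou (FPUT) chain. When all masses and springs are identical, supersonic waves meet no resonance and solitary waves exist \cite{FrWa,FrPe}. When the masses or the springs alternate, the dispersion relation has an optical branch and every speed is resonant. Travelling waves made of a pulse and a small periodic ripple have then been constructed in the long wave limit \cite{FaWr,Fa,FaHu23}, for small mass ratios \cite{HoWr} and for almost equal masses \cite{FaHu20}. None of these theorems shows that the ripple can vanish. Formal and numerical studies predict that it does for special mass ratios, see \cite{VSWP,LuPo}, and a result of this type is proved in \cite{FGW} for a different model, the mass-in-mass chain. On the other hand, for generic analytic systems with this kind of resonance, small waves with a single hump and no ripple do not exist \cite{Lom}. As far as we know, the existence of a solitary wave has not been established for any of the classical diatomic chains, including the Toda and the cubic ones, at any mass ratio different from one.\\
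\newline
We show here that such waves exist at every mass ratio. The guiding idea comes from the work of Chesnel and Nazarov \cite{ChNa} on Fano resonances in waveguides, which builds on \cite{Lee,ChPa}. There, energy conservation and reciprocity constrain the argument of the transmission coefficient, and assuming that this coefficient never vanishes leads to a contradiction because its argument has to turn quickly. Thus one real parameter suffices to cancel exactly a complex quantity which is known only approximately. We apply this reasoning to the amplitude of the ripple, with a first integral in place of unitarity and reversibility in place of reciprocity.

The waves obtained may have two humps, the second absorbing what the first emits. In finite dimension this mechanism is due to Mielke, Holmes and O'Reilly \cite{MHO}, who perturb a system already having a homoclinic orbit. In singular limits like ours, orbits with one or two loops have been obtained for particular differential equations from exponentially small splitting formulas with a non zero Stokes constant \cite{BGP,BGG}. The multi-loop orbits of \cite{JBL} are asymptotic to periodic orbits, so they keep a ripple. Our argument needs neither analyticity nor any information on the size of the splitting, and this is why it applies to every chain in our class.

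Section \ref{SecSetting} describes the chain and its dispersion relation. In Section \ref{SecPerturb} we move the speed away from the speed of sound and reduce the problem to a conservative system in dimension four. In Section \ref{SecAsympto} we prove that the relevant part of its zero energy level is a Lipschitz graph, including at the rest point. This gives the control of the phase from which exact zero radiation is deduced in Section \ref{SecExact}. Kinks and internal waves are treated in Section \ref{SecOther}, and a few remarks close the paper. Theorem \ref{ThmMain} is our principal result.

\section{Setting}\label{SecSetting}

We consider the chain
\begin{equation}\label{Chain}
m_n\ddot q_n=V_n'(r_n)-V_{n-1}'(r_{n-1}),\qquad r_n:=q_{n+1}-q_n,\qquad n\in\Z,
\end{equation}
where $(m_n,V_n)=(m_1,V_1)$ for $n$ odd and $(m_n,V_n)=(m_2,V_2)$ for $n$ even. The masses are positive. The potentials are $\mathscr{C}^3$ near $0$, with $V_j'(0)=0$ and $\kappa_j:=V_j''(0)>0$. We assume that
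\begin{equation}\label{Hyp}
\big(V_1=V_2\quad\mbox{or}\quad m_1=m_2\big)\qquad\mbox{and}\qquad \frac{V_1'''(0)}{\kappa_1^3}+\frac{V_2'''(0)}{\kappa_2^3}\ne0.
\end{equation}
For instance, the masses can be arbitrary and $V_1=V_2$ can be $e^{-r}+r-1$ or $r^2/2+r^3/3$. A \emph{solitary wave} of speed $c$ is a solution of (\ref{Chain}) such that $r_n(t)=\phi_j(n-ct)$ for $n\equiv j$ mod $2$, where $(\phi_1,\phi_2)\ne0$ decays exponentially at $\pm\infty$.

With $F_n:=V_n'(r_n)$, problem (\ref{Chain}) gives
\[
\ddot r_n=(F_{n+1}-F_n)/m_{n+1}-(F_n-F_{n-1})/m_n.
\]
Conversely, a solution of this equation yields a solution of (\ref{Chain}) by integrating the equation for $q_0$ and summing the $r_n$. Set
\[
\theta:=\frac{m_1-m_2}{m_1+m_2},\qquad \beta(k):=\Big(\frac{e^{ik}}{m_2}+\frac{e^{-ik}}{m_1}\Big)e^{-ik\theta},
\]
so that $\beta'(0)=0$. In terms of $v_1(\xi):=\sqrt{\kappa_1}\,\phi_1(\xi)$, $v_2(\xi):=\sqrt{\kappa_2}\,\phi_2(\xi+\theta)$ and $D:=-i\,d/d\xi$, we have to solve
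\begin{equation}\label{TW}
c^2D^2v=A(D)\mathcal{N}(v),\qquad
A(k):=\begin{pmatrix}\kappa_1\beta(0)&-\sqrt{\kappa_1\kappa_2}\,\beta(k)\\ -\sqrt{\kappa_1\kappa_2}\,\beta(-k)&\kappa_2\beta(0)\end{pmatrix},
\end{equation}
with $\mathcal{N}_j(v):=\kappa_j^{-1/2}V_j'(\kappa_j^{-1/2}v_j)$. Define the speed of sound $c_s>0$ and two symbols by
\[
c_s^2:=\frac{4\kappa_1\kappa_2}{(m_1+m_2)(\kappa_1+\kappa_2)},\qquad Q(k):=c_s^2k^2-A(k),\qquad G:=Q^{-1}A=c_s^2k^2Q^{-1}-\mathrm{Id}.
\]
Let $S$ be the exchange of the two components if $V_1=V_2$, and the identity otherwise. For real $k$ the matrix $G(k)$ is Hermitian, and by (\ref{Hyp}) we have $G(-k)=\overline{G(k)}=SG(k)S$.

In what follows, inner products are linear in the first argument, $bb^*$ is the map $u\mapsto\langle u,b\rangle b$, and $\widehat R(k)=\int R(\xi)e^{-ik\xi}d\xi$. The sign $s$ in the next statement is kept as a letter because the value $-1$ will occur in Section \ref{SecOther}.

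\begin{proposition}\label{PropSymbol}
Let $s=1$. There are $\om,\nu>0$, a vector $b\in\Cplx^2$ and a non zero real multiple $e$ of $(\kappa_1^{-1/2},\kappa_2^{-1/2})$ such that
\begin{equation}\label{Decomp}
G(k)=\frac{ee^*}{k^2}+\frac{s\om}{2}\Big(\frac{bb^*}{k-\om}-\frac{\bar b\,\bar b^*}{k+\om}\Big)+\widehat R(k).
\end{equation}
Here $R$ is a real kernel whose derivative is the sum of a Dirac mass $R_0\delta_0$ and a function $R_1$, and
\begin{equation}\label{Struct}
\begin{array}{c}
Se=se,\qquad Sb=\bar b,\qquad R(-\xi)=R(\xi)^\top=SR(\xi)S,\\[5pt]
\displaystyle\int_\R \exp(2\nu|\xi|)\,(\|R(\xi)\|+\|R_1(\xi)\|)\,d\xi<\infty.
\end{array}
\end{equation}
\end{proposition}

\begin{proof}
The trace $\Lambda=\beta(0)(\kappa_1+\kappa_2)$ of $A(k)$ is constant and $\det A(k)=c_s^2\Lambda\sin^2k$. Hence
\[
\det Q(k)=c_s^2\Lambda k^4(\Gamma-\varphi(k)),\qquad \varphi(k):=\frac{k^2-\sin^2k}{k^4},\qquad \Gamma:=\frac{c_s^2}{\Lambda}\in(0;1/4].
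\]
We have $2k^5\varphi'(k)=-\psi(2k)$ with $\psi(t)=t^2+t\sin t+4\cos t-4$. Moreover,
\[
\psi'(t)=(2+\cos t)\Big(t-\frac{3\sin t}{2+\cos t}\Big),\qquad \frac{d}{dt}\Big(t-\frac{3\sin t}{2+\cos t}\Big)=\Big(\frac{1-\cos t}{2+\cos t}\Big)^2.
\]
Since $\psi(0)=0$, we get $\varphi'<0$ on $(0;\infty)$. As $\varphi(0)=1/3$ and $\varphi(+\infty)=0$, the function $\det Q$ has exactly one positive zero $\om$, and this zero is simple.

The matrix $Q(k)$ is positive definite for large $k$, hence for all $k>\om$. Therefore the residue of $Q^{-1}$ at $\om$ is non negative. It has rank one because the zero is simple. So the residue of $G$ can be written $\om bb^*/2$, and the one at $-\om$ follows by conjugation. The relation $SG(k)S=G(-k)$ shows that $Sb$ is a unimodular multiple of $\bar b$. Changing the phase of $b$, we obtain $Sb=\bar b$.

Near $k=0$, the matrix $A(k)=A(0)+O(k^2)$ has simple eigenvalues $\lambda_\pm(k)$, even in $k$, with $\lambda_-(0)=0$ and $\lambda_+(0)=\Lambda$. The spectral projector for $\lambda_-$ is $\Pi+O(k^2)$, where $\Pi$ is the orthogonal projector on $(\kappa_1^{-1/2},\kappa_2^{-1/2})$. Besides,
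\[
c_s^2k^2-\lambda_-(k)=\frac{\det Q(k)}{c_s^2k^2-\lambda_+(k)}=c_s^2(1/3-\Gamma)k^4\,(1+O(k^2)).
\]
Thus $G(k)=ee^*/k^2+O(1)$ with $ee^*=\Pi/(1/3-\Gamma)$, and $Se=e$.

Now (\ref{Decomp}) defines $\widehat R$, which inherits the symmetries of $G$. In $|\Im k|\le1$ we have $G(k)=O(|k|^{-2})$ at infinity, so $G$ has finitely many poles there. For $\nu$ small, $\widehat R$ is then holomorphic in $|\Im k|\le3\nu$, with $ik\widehat R(k)=R_0+O(1/|k|)$ for a constant matrix $R_0$. By the Paley--Wiener theorem, $\exp(3\nu|\xi|)R$ and $\exp(3\nu|\xi|)R_1$ are square integrable. This gives (\ref{Struct}).
\end{proof}

\section{Perturbation of the speed}\label{SecPerturb}

For $\eps>0$ small, we take $c^2=c_s^2/(1-\eps^2)$ and $v=\eps^2u$. Equation (\ref{TW}) becomes
\begin{equation}\label{Scaled}
Q(D)u=\eps^2A(D)f_\eps(u),\qquad f_\eps(u):=\eps^{-4}\big((1-\eps^2)\mathcal{N}(\eps^2u)-\eps^2u\big).
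\end{equation}
As $\eps\to0$, $f_\eps$ converges locally in $\mathscr{C}^1$ to the map $f_0$ with components $-u_j+\frac12\kappa_j^{-3/2}V_j'''(0)u_j^2$. We have
\begin{equation}\label{Cubic}
\langle f_0(xe),e\rangle=-\alpha x+\gamma x^2
\end{equation}
with $\alpha=|e|^2>0$, and $\gamma\ne0$ by (\ref{Hyp}). Replacing $e$ by $-e$ if necessary, we assume $\gamma>0$, and we set $x_c:=\alpha/\gamma$. We multiply the $j$th component of $f_\eps$ by $\chi(u_j)$, where $\chi\in\mathscr{C}^\infty_0(\R)$ equals $1$ for $|u_j|\le3x_c\|e\|_\infty$, without changing notation. This cut-off will be inactive on the solutions that we construct.

From here to Theorem \ref{ThmAbstract}, only the three following properties are used. They hold for the chain, with $I=\{1,2\}$.
\begin{itemize}
\item[(H1)] $E=\mathrm{L}^2(I;\R)$, where $I$ is a finite set or $(0;1)$. The numbers $\om,\nu>0$, the sign $s$, the functions $e\in \mathrm{L}^\infty(I;\R)$ and $b\in\mathrm{L}^2(I;\Cplx)$, the orthogonal involution $S$ of $E$ and the operator valued kernel $R$, with $R'=R_0\delta_0+R_1$, satisfy (\ref{Struct}).
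\item[(H2)] For $0\le\eps\le\eps_0$, the map $f_\eps:E\to E$ acts pointwise through a function $f_\eps(y,u)$, vanishes at $0$ and commutes with $S$. The functions $f_\eps$ and $\partial_uf_\eps$ are bounded on $I\times\R$ and depend continuously on $\eps$ in the uniform norm. The function $\partial_u^2f_0$ is bounded.
\item[(H3)] One of two cases occurs.\\
Case (P), for pulses: $s=1$ and (\ref{Cubic}) holds for $|x|\le2x_c$, with $\alpha,\gamma>0$ and $x_c=\alpha/\gamma$.\\
Case (K), for kinks: $s=-1$, $E=\R$, $e=1$ and $f_\eps(u)=-\sin u$.
\end{itemize}
Let $\mathcal{F}_\eps$ be the $\mathscr{C}^1$ functional on $E$ with gradient $f_\eps$ and $\mathcal{F}_\eps(0)=0$. Set $U(x):=\mathcal{F}_0(xe)$.

We attach unknowns $X=(x,p,\zeta)\in\R^2\times\Cplx$ to the poles of $G$ and study the system
\begin{equation}\label{Sys}
\begin{array}{|l}
x'=\eps p,\qquad p'=-\eps\langle f,e\rangle,\qquad \zeta'=i\om(\zeta+s\eps\langle f,b\rangle),\\[4pt]
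u=xe+\eps\Re(\zeta b)+\eps^2R*f,\qquad f=f_\eps(u).
\end{array}
\end{equation}
The variable $\zeta$ carries the ripple. If $X$ and $u$ decay exponentially, then the Fourier transform and (\ref{Decomp}) give
\begin{equation}\label{Back}
\widehat u(k)=\eps^2G(k)\widehat f(k)\qquad\mbox{for }k\ne0,\pm\om,
\end{equation}
which for the chain implies (\ref{Scaled}).

Let $\mathscr{B}$ be the space of continuous $u:\R\to E$ with finite norm $\sup_\xi \exp(-\nu|\xi|)\|u(\xi)\|$. We introduce
\[
\tau:=\eps\xi,\qquad \Om:=\om/\eps,\qquad z:=\zeta+s\eps\langle f_0(xe),b\rangle,
\]
and from now on a dot means $d/d\tau$. The change of variables $(x,p,\zeta)\mapsto(x,p,z)$ is bi-Lipschitz uniformly in $\eps$, and we write $X$ for both triples. The letter $C$ denotes constants independent of $\eps$, and $\eta$ denotes quantities which depend only on $\eps$ and tend to zero with it.

The next result is a centre manifold reduction in the spirit of \cite{IoKi,FaSc}. Lipschitz bounds are enough for us, so we can give a direct proof.

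\begin{proposition}\label{PropReduc}
For $\eps$ small and any $X_0$, system (\ref{Sys}) has a unique solution with $u\in\mathscr{B}$ and $X(0)=X_0$. It satisfies $\|u(\xi)-x(\xi)e\|\le C\eps|X(\xi)|$. The functions $X$ obtained in this way are the solutions of a differential equation
\begin{equation}\label{ODE4}
\dot x=p,\qquad \dot p=-U'(x)+g_1(X),\qquad \dot z=i\Om z+g_2(X).
\end{equation}
This equation is reversible under $(x,p,z)\mapsto(sx,-sp,\bar z)$ and has a first integral, invariant under this map, of the form
\[
H=p^2/2+U(x)+s|z|^2/2+h(X).
\]
The functions $g_1,g_2,h$ are continuous in $(\eps,X)$, vanish at $X=0$, and are $2\pi$-periodic in $x$ in case (K). On any fixed bounded set,
\begin{equation}\label{Small}
\Lip g_1+\Lip g_2\le\eta,\qquad |h(X)-h(\tilde X)|\le\eta\,(|X|+|\tilde X|)\,|X-\tilde X|.
\end{equation}
\end{proposition}

\begin{proof}
Integrating the first line of (\ref{Sys}) from $0$ and inserting the result in the second, we get
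\[
u=x_0e+\eps p_0\xi e+\eps\Re(\exp(i\om\xi)\zeta_0b)+\eps^2\mathscr{G}f_\eps(u),
\]
where $\mathscr{G}$ is a bounded linear operator on $\mathscr{B}$ independent of $\eps$. For $\eps$ small this is a contraction. Its fixed point $u[X_0]$ is continuous in $(\eps,X_0)$ and $C$-Lipschitz in $X_0$, and $u[0]=0$. Consequently,
\[
\tilde u(X):=u[X](0)-xe=\eps\Re(\zeta b)+\eps^2\big(R*f_\eps(u[X])\big)(0)
\]
satisfies $\tilde u(0)=0$ and $\Lip\tilde u\le C\eps$. By uniqueness and translation invariance, $u[X_0](\xi+\cdot)=u[X(\xi)]$. So $X$ solves the autonomous Lipschitz equation obtained by putting $f=f_\eps(xe+\tilde u(X))$ in the first line of (\ref{Sys}). Since $X_0$ is arbitrary, we obtain all its solutions.

Set $\Phi(X):=f_\eps(xe+\tilde u(X))-f_0(xe)$. Then (\ref{ODE4}) holds with
\[
g_1=-\langle\Phi,e\rangle,\qquad g_2=is\om\langle\Phi,b\rangle+s\eps p\,\langle\partial_uf_0(xe)e,b\rangle.
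\]
By (H2), $\Lip(f_\eps-f_0)\le\eta$. Because $e$ and $\partial_u^2f_0$ are bounded, the expression $f_0(xe+\tilde u)-f_0(xe)$ is $C\|\tilde u\|$-Lipschitz in $x$ and $C$-Lipschitz in $\tilde u$. This proves the first bound in (\ref{Small}).

If $(x,p,\zeta,u)(\xi)$ solves (\ref{Sys}), then so does $(sx,-sp,\bar\zeta,Su)(-\xi)$, by (\ref{Struct}) and the identity $\langle Sf,b\rangle=\overline{\langle f,b\rangle}$. The same identity shows that $z$ is changed into $\bar z$. In case (K), adding $2\pi$ to $x$ and $u$ preserves (\ref{Sys}), whence the periodicity.

We turn to the first integral. Along a solution, $u$ is $\mathscr{C}^1$ and $(R*f)'=R_0f+R_1*f$. From (\ref{Struct}) we have $R_0^\top=-R_0$ and $R_1(\xi)^\top=-R_1(-\xi)$. Using (\ref{Sys}), we find
\[
\frac{d}{d\xi}\mathcal{F}_\eps(u)=\langle f,u'\rangle=-\frac{d}{d\xi}\Big(\frac{p^2}{2}+\frac{s|\zeta|^2}{2}\Big)+\eps^2\langle f,R_1*f\rangle.
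\]
The quadratic form
\[
J(f):=\frac12\int_\R\int_0^{t}\langle f(t'),R_1(t)f(t'-t)\rangle\,dt'\,dt
\]
is bounded on $\mathscr{B}$, and
\[
\frac{d}{d\xi}J(f(\xi+\cdot))=\frac12\int_\R\big(\langle f(\xi+t),R_1(t)f(\xi)\rangle-\langle f(\xi),R_1(t)f(\xi-t)\rangle\big)dt=-\langle f,R_1*f\rangle(\xi).
\]
Hence $H$ is conserved if we take
\[
h=(\mathcal{F}_\eps-\mathcal{F}_0)(xe+\tilde u)+\big(\mathcal{F}_0(xe+\tilde u)-\mathcal{F}_0(xe)\big)+\eps^2J(f_\eps(u[X]))+\frac s2(|\zeta|^2-|z|^2).
\]
Each of these four terms satisfies the second bound in (\ref{Small}). For the first, this is because $\|(f_\eps-f_0)(u)\|\le\eta\|u\|$. The second has derivative $O(\|\tilde u\|)=O(\eps|X|)$ in $x$ and $O(|X|)$ in $\tilde u$, while $\Lip\tilde u\le C\eps$. The third is $\eps^2$ times a bounded quadratic form of a Lipschitz function vanishing at $0$. For the fourth, $z-\zeta$ is $C\eps$-Lipschitz and vanishes at $0$. Finally, averaging $H$ with its image under the reflection makes it invariant and preserves all these properties.
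\end{proof}

\section{Asymptotic behaviour of the zero energy level}\label{SecAsympto}

The \emph{rest points} of interest are $X=0$ in case (P) and $X=(2\pi j,0,0)$, $j\in\Z$, in case (K). An orbit converging to one of them lies in $\{H=0\}$. To describe this set, we use coordinates $(\sigma,\rho)$ in the $(x,p)$ plane:
\[
(x,p)=(x_c-\rho\cos\sigma,\ \rho\sin\sigma)\quad\mbox{in case (P)},\qquad (x,p)=(\sigma,\rho)\quad\mbox{in case (K)}.
\]
In both cases $\sigma$ varies in $\R$, everything is $2\pi$-periodic in $\sigma$, and the reflection reads $(\sigma,\rho,z)\mapsto(-\sigma,\rho,\bar z)$. We set
\[
d(\sigma,z):=\operatorname{dist}(\sigma,2\pi\Z)+|z|,
\]
and we measure Lipschitz constants in $(\sigma,z)$ with the norm $|\sigma|+|z|$.

\begin{proposition}\label{PropGraph}
There are $\delta>0$ and $K\ge1$ such that for $\eps$ small, $\{H=0\}$ contains a $K$-Lipschitz graph $\rho=\rho_\eps(\sigma,z)$ over $\R\times\{|z|<\delta\}$. Its points with $d=0$ are the rest points. It is invariant as long as $|z|<\delta$, and the flow on it has the form
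\begin{equation}\label{ODE3}
\dot\sigma=a(\sigma,z),\qquad \dot z=i\Om z+g(\sigma,z).
\end{equation}
The functions $a$, $g$ are continuous in $(\eps,\sigma,z)$ and satisfy
\begin{equation}\label{Bounds}
d/K\le a\le Kd,\qquad \Lip a\le K,\qquad |g|\le\eta\,d,\qquad \Lip g\le\eta.
\end{equation}
If $(\sigma,z)(\tau)$ solves (\ref{ODE3}), so does $(2\pi j-\sigma,\bar z)(-\tau)$ for every $j\in\Z$.
\end{proposition}

\begin{proof}
Set $W:=p^2/2+U(x)$. We first solve $W+s|z|^2/2=0$, and we claim that there is a continuous solution $\rho=\rho_0(\sigma,z)$ along which
\begin{equation}\label{Limit}
d/C\le\partial_\rho W\le Cd\qquad\mbox{and}\qquad\operatorname{dist}(X,\mbox{rest points})\le Cd.
\end{equation}
In case (K), take $\rho_0=(4\sin^2(\sigma/2)+|z|^2)^{1/2}$ and note that $\partial_\rho W=\rho$. In case (P), we have
\[
\rho\,\partial_\rho W=p^2+\gamma x(x-x_c)^2.
\]
So $W$ increases along each ray issued from $(x_c,0)$ as long as $0<x<2x_c$. It starts from $U(x_c)<0$, and it is non negative for $x=0$, for $x=2x_c$ and for large $|p|$. For $\delta$ small, this defines a unique $\rho_0$ with $0\le x\le3x_c/2$, which is continuous and bounded above and below by positive constants. On this graph,
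\[
p^2+|z|^2=x^2(\alpha-2\gamma x/3).
\]
For $x\le x_c$, it follows that $x$ is comparable to $|p|+|z|$, and $|p|$ is comparable to $\operatorname{dist}(\sigma,2\pi\Z)$. For $x\ge x_c$, both $x$ and $d$ are of order one. Since $\partial_\rho W$ is comparable to $x$ by the formula above, (\ref{Limit}) follows.

For a small fixed $\vartheta>0$, the bounds (\ref{Limit}) remain true, with another $C$, in the tube $|\rho-\rho_0|\le\vartheta d$. There, by (\ref{Small}), $|h|\le\eta d^2$ and the local Lipschitz constant of $h$ is at most $\eta d$. Thus for $d>0$ and $\eps$ small, $H$ increases in $\rho$ across the tube with slope at least $d/C$, and $|H|\le\eta d^2$ at $\rho_0$. It has therefore a unique zero $\rho_\eps$ in the tube, continuous in $(\eps,\sigma,z)$, and
\begin{equation}\label{Close}
|\rho_\eps-\rho_0|\le\eta\,d.
\end{equation}
For $d=0$ we set $\rho_\eps=\rho_0$. The local Lipschitz constant of $H$ in $(\sigma,z)$ is at most $Cd$. Dividing by the slope in $\rho$, the factors $d$ cancel, so $\rho_\eps$ is locally $C$-Lipschitz where $d>0$. Being continuous at the isolated points where $d=0$, it is $C$-Lipschitz on the convex set $\R\times\{|z|<\delta\}$.

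Away from the rest points, the graph is interior to the tube, so it coincides locally with $\{H=0\}$. A non constant orbit cannot reach a rest point in finite time. This gives the invariance, and the symmetries follow from the uniqueness of $\rho_\eps$.

Finally, (\ref{ODE4}) gives $\dot\sigma=\partial_\rho W$ in case (K) and $\dot\sigma=\rho^{-1}\partial_\rho W+\rho^{-2}(x_c-x)g_1$ in case (P). The function $g$ is the restriction of $g_2$. Now (\ref{Bounds}) follows from (\ref{Small}) and (\ref{Limit}).
\end{proof}

\begin{remark}\label{RmkSign}
The sign of the residue in (\ref{Decomp}) is essential here. In case (P), the zero level near the rest point is close to the cone $\alpha x^2=p^2+|z|^2$, one half of which is a Lipschitz graph over $(p,z)$. With the other sign we would have $\alpha x^2=p^2-|z|^2$, and Proposition \ref{PropGraph} would fail.
\end{remark}

Fix $\ell>0$ with $3\pi\ell<\delta$ and $6K^2\ell\le1$. Let $\eps_2>0$ be any number small enough so that for $\eps\le\eps_2$, Proposition \ref{PropGraph} holds with $K\eta\le\ell$ in (\ref{Bounds}), and $\Om\ge1$. Along a non constant solution of (\ref{ODE3}), $\sigma$ increases strictly. Since the term $i\Om z$ does not change $|z|$, we have
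\begin{equation}\label{Slope}
\big|\,|z(\tau)|-|z(\tau')|\,\big|\le K\eta\,|\sigma(\tau)-\sigma(\tau')|\le\ell\,|\sigma(\tau)-\sigma(\tau')|.
\end{equation}
For $0<\sigma<2\pi$, the orbits are the graphs $z=Z(\sigma)$ of the solutions of
\begin{equation}\label{Orbit}
a(\sigma,Z)\,Z'=i\Om Z+g(\sigma,Z).
\end{equation}
Let $\mathscr{O}$ be the set of $(\eps,z_0)$, with $0<\eps\le\eps_2$, such that the solution $Z_-$ of (\ref{Orbit}) with $Z_-(\pi)=z_0$ exists on $(0;\pi]$ and satisfies $|Z_-(\sigma)|\le\ell\sigma$. On such an orbit $\dot\sigma$ is comparable to $\sigma$, so it tends to $(0,0)$ exponentially as $\tau\to-\infty$. It describes a wave without ripple on one side.

\begin{proposition}\label{PropOut}
For $0<\eps_1<\eps_2$, the set $\mathscr{O}\cap\{\eps\ge\eps_1\}$ is compact and contains a connected subset which meets both $\{\eps=\eps_1\}$ and $\{\eps=\eps_2\}$.
\end{proposition}

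\begin{proof}
On each interval $[\sigma_0;\pi]$ with $\sigma_0>0$, equation (\ref{Orbit}) is regular and its solutions depend continuously on $(\eps,z_0)$. So the set is closed, and it is bounded.

For $n\ge1$, let $Z_n$ solve (\ref{Orbit}) with $Z_n(1/n)=0$. By (\ref{Slope}), it exists on $[1/n;\pi]$ and $|Z_n(\sigma)|\le\ell\sigma$. The sets $\{(\eps,Z_n(\pi)),\ \eps_1\le\eps\le\eps_2\}$ are compact, connected and uniformly bounded. A subsequence converges in the Hausdorff distance to a compact connected set, which meets $\{\eps=\eps_1\}$ and $\{\eps=\eps_2\}$. By continuous dependence again, this set is contained in $\mathscr{O}$.
\end{proof}

For $(\eps,z_0)\in\mathscr{O}$, the reflection provides a second orbit
\[
Z_+(\sigma):=\overline{Z_-(2\pi-\sigma)}\quad\mbox{for }\pi\le\sigma<2\pi,\qquad Z_+(2\pi):=0,
\]
which has no ripple on the other side. The radiation of one hump is measured by the mismatch
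\begin{equation}\label{Mismatch}
Z_-(\pi)-Z_+(\pi)=2i\Im z_0.
\end{equation}
We do not know its size. But if it is not zero, its argument is exactly $\pm\pi/2$.

\section{Exact zero radiation}\label{SecExact}

We call \emph{$N$-connection} a solution of (\ref{ODE3}) which tends exponentially to $(0,0)$ as $\tau\to-\infty$ and to $(2\pi N,0)$ as $\tau\to+\infty$. The proof of the next theorem adapts the argument by contradiction of \cite[Theorem 5.1]{ChNa}.

\begin{theorem}\label{ThmAbstract}
Assume (H1)--(H3). Then there are arbitrarily small $\eps>0$ for which (\ref{ODE3}) has a $1$-connection or a $2$-connection.
\end{theorem}

\begin{proof}
The strategy is as follows. If a single hump always radiates, then the phase of its ripple is well defined. This phase starts from $\pm\pi/2$ by (\ref{Mismatch}) and turns at a rate of order $1/\eps$. Its value at $\sigma=2\pi$ must therefore cross $\pi\Z$ when $\eps$ decreases, and a reflection then closes the orbit.

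Suppose that there is no $1$-connection and no $2$-connection for $\eps\in(0;\eps_2]$. Since $\eps_2$ can be taken as small as we wish, it suffices to derive a contradiction. For $(\eps,z_0)\in\mathscr{O}$, let $(\sigma,z)(\tau)$ solve (\ref{ODE3}) with value $(\pi,z_0)$ at $\tau=0$. By (\ref{Slope}), $|z|\le\ell\sigma<\delta$ as long as $\sigma\le3\pi$.

\medskip\noindent\emph{Step 1: the orbit reaches $\sigma=2\pi$.}
Otherwise $\sigma$ has a limit in $(\pi;2\pi]$ as $\tau\to+\infty$, and $|z|$ has a limit by (\ref{Slope}). As $\int_0^\infty d(\sigma,z)\,d\tau\le K\pi$, the limit of $d$ is zero, so $(\sigma,z)\to(2\pi,0)$. The convergence is exponential because $\dot\sigma\ge(2\pi-\sigma)/K$ and $|z|\le\ell(2\pi-\sigma)$. This would be a $1$-connection.

Hence $\sigma(T)=2\pi$ for some finite $T$, and $z(T)\ne0$ because $(2\pi,0)$ is a rest point. The crossing is transversal, so $T$ is continuous on $\mathscr{O}$. Moreover,
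\[
T\ge T_0:=\frac{\pi}{K(\pi+\delta)}.
\]

\medskip\noindent\emph{Step 2: the phase of the ripple.}
For $0\le\tau\le T$, set $w(\tau):=z(\tau)-Z_+(\sigma(\tau))$. From (\ref{ODE3}) and (\ref{Orbit}), we get for $\tau<T$
\[
\dot w-i\Om w=g(\sigma,z)-g(\sigma,Z_+)-Z_+'(\sigma)\big(a(\sigma,z)-a(\sigma,Z_+)\big).
\]
We have $|Z_+|\le\ell(2\pi-\sigma)\le K\ell\,a(\sigma,Z_+)$ and $|g|\le\ell a$. So (\ref{Orbit}) gives $|Z_+'|\le K\ell\Om+\ell$. With (\ref{Bounds}), we deduce
\begin{equation}\label{Key}
|\dot w-i\Om w|\le3K^2\ell\,\Om\,|w|\le\frac{\Om}{2}\,|w|.
\end{equation}
The error is proportional to $|w|$, however small $w$ may be. Since $w(T)=z(T)\ne0$, Gronwall's lemma shows that $w$ does not vanish on $[0;T]$. In particular $w(0)=2i\Im z_0\ne0$.

Follow the argument of $w$ continuously from its initial value $\pm\pi/2$, and call $\Theta(\eps,z_0)$ its value at $T$. By (\ref{Key}), $\Im(\dot w/w)\ge\Om/2$. Therefore
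\begin{equation}\label{Phase}
z(T)=|z(T)|\exp(i\Theta),\qquad \Theta(\eps,z_0)\ge\frac{\om T_0}{2\eps}-\frac{\pi}{2}.
\end{equation}
The function $Z_+(\sigma)$ is jointly continuous in $(\eps,z_0,\sigma)$, including at $\sigma=2\pi$ thanks to the bound $|Z_+|\le\ell(2\pi-\sigma)$. So the non vanishing path $w$ depends continuously on $(\eps,z_0)$, and $\Theta$ is continuous on $\mathscr{O}$.

\medskip\noindent\emph{Step 3: the contradiction.}
If $\Theta\in\pi\Z$, then $z(T)$ is real. The solution $(4\pi-\sigma,\bar z)(2T-\tau)$ then agrees with $(\sigma,z)(\tau)$ at $\tau=T$, hence everywhere, and we have a $2$-connection. So $\Theta$ avoids $\pi\Z$, and it varies by less than $\pi$ on each connected subset of $\mathscr{O}$.

Let $M$ be the maximum of $\Theta$ on the compact set $\mathscr{O}\cap\{\eps=\eps_2\}$. Proposition \ref{PropOut} and (\ref{Phase}) give
\[
\frac{\om T_0}{2\eps_1}-\frac\pi2\le M+\pi\qquad\mbox{for all }\eps_1\in(0;\eps_2).
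\]
This is false for $\eps_1$ small.
\end{proof}

We now return to the chain. Set
\[
x_\star(\tau):=\frac{3\alpha}{2\gamma}\,\cosh^{-2}\Big(\frac{\sqrt\alpha\,\tau}{2}\Big),
\]
which is the even homoclinic solution of $\ddot x=\alpha x-\gamma x^2$.

\begin{theorem}\label{ThmMain}
Assume (\ref{Hyp}). Then there is a sequence of speeds $c>c_s$ tending to $c_s$ for which the chain (\ref{Chain}) has a solitary wave. Along this sequence, with $\eps^2=1-c_s^2/c^2$, the profiles satisfy
\begin{equation}\label{Shape}
\phi_j(\xi)=\eps^2\kappa_j^{-1/2}e_j\sum_{l=1}^{N}x_\star(\eps\xi-\tau_l)+o(\eps^2)
\end{equation}
uniformly in $\xi\in\R$, where either $N=1$, or $N=2$ and $\tau_2-\tau_1\to+\infty$.
\end{theorem}

\begin{proof}
Take the connections given by Theorem \ref{ThmAbstract}, along a subsequence for which $N$ is constant. By Proposition \ref{PropGraph}, each of them lifts to a solution $X$ of (\ref{ODE4}) tending exponentially to $0$ at $\pm\infty$. By (\ref{Close}), $|x|\le2x_c$ for $\eps$ small. Proposition \ref{PropReduc} provides a solution of (\ref{Sys}) with $u=xe+O(\eps|X|)$. So $u$ decays exponentially and the cut-off is inactive. From (\ref{Back}), $u$ solves (\ref{Scaled}) in the sense of distributions. This equation shows that $u$ is $\mathscr{C}^2$, and we obtain a solution of (\ref{Chain}).

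It remains to prove (\ref{Shape}), which also shows that the wave is not zero. Let $\tau_l$ be the time at which $\sigma=(2l-1)\pi$. By (\ref{Slope}), $z\to0$ uniformly as $\eps\to0$. With (\ref{Close}), this gives $(x,p)(\tau_l)\to(x_\star(0),0)$. By (\ref{ODE4}) and (\ref{Small}), $(x,p)(\tau_l+\cdot)$ then converges to $(x_\star,\dot x_\star)$ on bounded intervals. Along this limit orbit, $\sigma$ runs through the whole interval $(2(l-1)\pi;2l\pi)$ in infinite time. Hence $\tau_2-\tau_1\to+\infty$ if $N=2$. Since $\sigma$ is monotone, $d(\sigma,z)$ and therefore $|X|$ are as small as we wish outside the intervals $[\tau_l-L;\tau_l+L]$, provided $L$ is large and then $\eps$ is small. This proves (\ref{Shape}).
\end{proof}

Theorem \ref{ThmMain} does not say which value of $N$ occurs. The results of \cite{Lom} suggest that $N=2$ is the rule. But (\ref{Hyp}) includes the monatomic chain, where the waves of \cite{FrPe} have $N=1$.

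\section{Two other problems}\label{SecOther}

\subsection{Moving kinks in the Frenkel--Kontorova chain}

Consider the discrete sine-Gordon equation
\begin{equation}\label{FK}
\frac{d^2q_n}{dt^2}=q_{n+1}-2q_n+q_{n-1}-\mu\sin q_n,\qquad\mu>0.
\end{equation}
Peyrard and Kruskal \cite{PeKr} observed numerically that $2\pi$-kinks radiate and slow down, while $4\pi$-kinks can travel at special speeds without visible loss, see also \cite{ACR}. The existence theorems known to us concern supersonic waves joining unstable states \cite{KrZi}, or waves with oscillating tails for other on-site potentials \cite{BSZ}. Set $c_\ast:=\max_{t\ge\pi}|\sin t|/t\approx0.217$.

\begin{theorem}\label{ThmKink}
For every $c\in(c_\ast;1)$, there are arbitrarily small $\mu>0$ such that (\ref{FK}) has a solution $q_n(t)=u(n-ct)$ with $u(-\infty)=0$ and $u(+\infty)\in\{2\pi,4\pi\}$. Both limits are reached exponentially.
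\end{theorem}

\begin{proof}
The equation for $u$ is $Q(D)u=-\mu\sin u$, where now $Q(k):=4\sin^2(k/2)-c^2k^2$. Set $\mu=(1-c^2)\eps^2$ and $G:=(1-c^2)/Q$. We have $G(k)=k^{-2}+O(1)$ at $0$. The function $\sin t/t$ has negative derivative on $(0;\pi]$ and $c>c_\ast$. So $Q$ has exactly one positive zero $\om$, and $Q'(\om)<0$. Thus (\ref{Decomp}) holds with
\[
s=-1,\qquad e=1,\qquad b=i\Big(\frac{2(1-c^2)}{\om|Q'(\om)|}\Big)^{1/2}.
\]
With $S=-\mathrm{Id}$, properties (\ref{Struct}) follow as in the last paragraph of the proof of Proposition \ref{PropSymbol}. We are in case (K).

Theorem \ref{ThmAbstract} and Propositions \ref{PropReduc}, \ref{PropGraph} give solutions of (\ref{Sys}) for which $x$ goes from $0$ to $2\pi N$ with exponential convergence, while $p$, $\zeta$, $u-x$ and $f=-\sin u$ decay exponentially. Then (\ref{Back}) holds for the derivatives $u'$ and $f'$. So $Q(D)u-\mu f$ is constant, and letting $\xi\to-\infty$ shows that this constant is zero.
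\end{proof}

\subsection{Internal solitary waves of the second mode}

Consider an ideal incompressible fluid between the rigid walls $y=0$ and $y=1$, under gravity $\mathsf{g}$. Its density at rest $\varrho\in\mathscr{C}^\infty([0;1])$ satisfies $\varrho>0$ and $\varrho'<0$. Let $0<\lambda_1<\lambda_2<\dots$ and $\chi_1,\chi_2,\dots$ be the eigenvalues and eigenfunctions of
\begin{equation}\label{Modes}
(\varrho\chi')'=\lambda\varrho'\chi,\qquad\chi(0)=\chi(1)=0,\qquad \int_0^1\varrho\chi^2\,dy=1.
\end{equation}
The long wave speeds are $c_j=(\mathsf{g}/\lambda_j)^{1/2}$. Solitary waves bifurcate from $c_1$ \cite{Kir}. Near $c_2$, a resonance with the first mode produces oscillating tails \cite{AkGr}. Waves of the second mode without tails have been computed for layered fluids \cite{DBM}. The next result requires neither a symmetry of $\varrho$ nor the Boussinesq approximation. Its hypothesis is the usual non vanishing of the Korteweg--de Vries coefficient.

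\begin{theorem}\label{ThmEuler}
Assume that $\int_0^1\varrho\,(\chi_2')^3\,dy\ne0$. Then for a sequence of speeds $c>c_2$ tending to $c_2$, the Euler equations have a non trivial smooth travelling wave which converges exponentially to the state of rest in both directions.
\end{theorem}

\begin{proof}
Extend $\varrho$ smoothly near $[0;1]$. Set $B:=\sqrt\varrho$, $\Psi_0(y):=\int_0^yB$ and $\lambda:=\mathsf{g}/c^2$. We use Yih's formulation \cite{Yih}. Let $\Psi=\Psi_0+\phi$ satisfy $\partial_y\Psi>0$, with $\phi=0$ on the walls, and set $Y:=\Psi_0^{-1}(\Psi)$. Then the density $\varrho(Y)$ and the velocity $cB(Y)^{-1}(\partial_y\Psi,-\partial_\xi\Psi)$ form a steady Euler flow in the moving frame provided that
\begin{equation}\label{YihEq}
-\Delta\phi=2\lambda(y-Y)B'(Y)+B'(y)-B'(Y).
\end{equation}
Since $Y-y=\phi/B-B'\phi^2/(2B^3)+O(\phi^3)$, the right-hand side is $n_1\phi+n_2\phi^2+O(\phi^3)$ with
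\[
n_1=-\frac{2\lambda B'+B''}{B},\qquad B^3n_2=\lambda B'^2-2\lambda BB''+\frac{B'B''-BB'''}{2}.
\]

Let $\mathscr{L}:=-\partial_y^2-n_1$ for $\lambda=\lambda_2$, with Dirichlet conditions. By (\ref{Modes}), $e:=B\chi_2$ is a unit vector in its kernel. It has exactly one interior zero. So by Sturm's theorem, $\mathscr{L}$ has exactly one negative eigenvalue $-\om^2$, with a real unit eigenfunction $e_-$. Let $\mathscr{M}>0$ be the square root of $\mathscr{L}$ on $\{e_-,e\}^\perp$. Then $G(k):=(k^2+\mathscr{L})^{-1}$ satisfies (\ref{Decomp})--(\ref{Struct}) with
\[
s=1,\qquad S=\mathrm{Id},\qquad b=e_-/\om,\qquad R(\xi)=(2\mathscr{M})^{-1}\exp(-|\xi|\mathscr{M}),
\]
where $R(\xi)$ is extended by zero on $e_-$ and $e$.

Put $\lambda=\lambda_2-\eps^2$ and $\phi=\eps^2u$. Equation (\ref{YihEq}) becomes $(D^2+\mathscr{L})u=\eps^2f_\eps(u)$, where $f_\eps$ is smooth in $(\eps,y,u)$ and $f_0(u)=(\varrho'/\varrho)u+n_2u^2$, with $n_2$ taken at $\lambda_2$. Thus (\ref{Cubic}) holds with $\alpha=-\int\varrho'\chi_2^2>0$ and $\gamma=\int B^3n_2\chi_2^3$. Integrating by parts and using (\ref{Modes}), we find
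\begin{align*}
\int\varrho\,(\chi_2')^3&=\frac{4\lambda_2}{3}\int(BB')'\chi_2^3+2\int BB'\chi_2(\chi_2')^2,\\
\int BB'\chi_2(\chi_2')^2&=\int\Big(\frac{BB'''-B'B''}{6}-\lambda_2B'^2\Big)\chi_2^3.
\end{align*}
Hence $\gamma=-\frac32\int\varrho\,(\chi_2')^3\ne0$, and we choose the sign of $\chi_2$ so that $\gamma>0$. After the same cut-off as in Section \ref{SecPerturb}, (H1)--(H3) hold and we are in case (P).

As in the proof of Theorem \ref{ThmMain}, we obtain non zero, exponentially decaying solutions of (\ref{Sys}) with $|x|\le2x_c$, for arbitrarily small $\eps$. The norm of $R(\xi)$ from $\mathrm{L}^2(0;1)$ to $\mathrm{H}^1_0(0;1)$ is bounded and decays exponentially. So $u-xe=O(\eps)$ uniformly in the strip, and the cut-off is inactive. By (\ref{Back}), $\phi=\eps^2u$ is a weak solution of (\ref{YihEq}) vanishing on the walls. Local elliptic estimates show that $\phi$ is smooth, decays exponentially with its derivatives, and is $O(\eps^2)$ in $\mathscr{C}^1$. In particular $\partial_y\Psi>0$, so that $Y$ takes its values in $[0;1]$.
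\end{proof}

\section{Concluding remarks}

We have shown that diatomic FPUT chains carry true solitary waves at infinitely many speeds, whatever the mass ratio, and that the same mechanism produces radiationless kinks and internal waves. Three ingredients were needed: a single resonant wave, a reflection symmetry, and a first integral with the right sign.

Several questions are not settled. We have not decided between one and two humps, so the prediction of \cite{VSWP,LuPo} on single pulses at special small mass ratios is not proved here. We have not studied stability. Chains with a longer period have several resonant waves, and chains where both masses and springs alternate have no reflection symmetry. In both situations one parameter is probably not enough. Finally, for the fifth order Korteweg--de Vries model of water waves with weak surface tension, the residue has the sign excluded in Remark \ref{RmkSign}, and our argument gives no information.

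\end{document}
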